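\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{mathtools,amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\eT}{\epsilon_{T\bar T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Exact replica saddles and the entanglement cut-off in $T\bar T$-deformed CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $T\bar T$ deformation introduces a length-scale that is expected to regulate entanglement entropies. Lai, Wang and Xu wrote the deformed replica partition function as an integral over a dynamical cut-off, and found this scale in an exponentially small saddle-point at small coupling $\mu$. We solve the underlying classical problem to all orders in $c\mu$, for both a half-line and a finite interval. The interval solution is a projection of Riemann's minimal surface. We prove that it is the global minimum of the action and evaluate it in elliptic integrals. On the dominant saddle, a small bare cut-off $r$ is replaced by $\frac12\big(r+\sqrt{r^2-c\mu/6n^2}\big)$. For $\mu>0$ the integral ceases to converge exactly when the circumference of the cut-off hole falls below the inverse Hagedorn temperature, and the exponentially small saddle turns out to lie outside the target space. For $\mu<0$ the bare cut-off can be removed altogether. Finally, the same solution gives the R\'enyi entropies of an interval in AdS$_3$ with a finite cut-off, for every length and every $0<n\le1$, in terms of two periods of an elliptic differential. This extends the all-orders result known at $n=1$.}

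\begin{document}
\maketitle

\section{Introduction}

The $T\bar T$ deformation \cite{Zam,SZ,CNST} is an irrelevant deformation of two-dimensional field theories whose finite-volume spectrum can be computed exactly. For a CFT of central charge $c$, we normalize the coupling $\mu$ so that the ground-state energy on a circle of circumference $s$ is
\be\label{eq:E0}
E_0(s)=\frac{1}{2\pi\mu}\left(\sqrt{s^2-\tfrac{2\pi^2}{3}c\mu}-s\right).
\ee
This singles out the length $\eT=\sqrt{c|\mu|/6}$. For $\mu>0$ the theory behaves like a string \cite{DFG,CKV}, with inverse Hagedorn temperature $\beta_H=2\pi\eT$. For $\mu<0$ and large $c$, its stress-tensor sector is described by AdS$_3$ gravity with a wall at Poincar\'e depth $\eT$ \cite{MMV,KLM}.

Entanglement entropies are UV divergent in the CFT, so it is natural to ask whether $\eT$ regulates them. Most computations work at first order in $\mu$, see e.g.\ \cite{CGIK,CCH,AFH}. There are two main results to all orders in $c\mu$. Donnelly and Shyam \cite{DS} obtained the R\'enyi entropies for antipodal points on a sphere, using rotational symmetry. Lewkowycz, Liu, Silverstein and Torroba \cite{LLST} obtained the von Neumann entropy of an interval on the line, using the fact that the problem localizes at the end-points as $n\to1$. Neither simplification is available for an interval at general $n$.

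Lai, Wang and Xu \cite{LWX} approached the question by keeping a bare cut-off, in the form of holes of radius $r$ around the end-points. From the string formulation they derived an integral of the CFT replica partition function over a world-sheet modulus, weighted by a kernel function. They computed the kernel to one loop for a half-line. For a finite interval the classical problem is a non-linear integral equation, which they solved approximately in limiting regimes. For $\eT\ll r$ they found a second saddle-point, with an exponentially small weight, whose cut-off scales as $\eT$ for the half-line but as $\eT^2/r$ for the interval. They left open the origin of this mismatch, the nature of the transition at $\eT\sim r$ (which they suggested is of Hagedorn type), and the case $\mu<0$.

In this paper we answer these questions at large $c$ with $c\mu$ fixed. Our results are the following.
\begin{itemize}
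\item We find the exact saddle-point (\ref{eq:X}) for a finite interval, prove that it is the global minimum, and evaluate the kernel in closed form (\ref{eq:Fint}). The ratio of hole size to interval length is arbitrary.
\item The R\'enyi entropies follow to all orders in $c\mu$. In both geometries the dominant saddle replaces a small $r$ by the same effective cut-off (\ref{eq:rhat}), whose smallest value is $\eT/2n$ for either sign of $\mu$.
\item For $\mu>0$ the modulus integral converges when $2\pi nr>\beta_H$ and diverges when $2\pi nr<\beta_H$. The second saddle of \cite{LWX} is a string that enters the excised hole, and its two scalings are the same relation in different variables.
\item We solve the trace-flow equation on the replica manifold of an interval with no bare cut-off. This gives the finite cut-off holographic R\'enyi entropies (\ref{eq:holo}) for all $0<n\le1$. The result of \cite{LLST} is the case $n=1$.
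\end{itemize}
The statements about the classical problems are proved. Their use for partition functions relies on the usual saddle-point approximation, and we do not compute loop corrections.

Several ingredients come from the mathematical literature. Our lower bound uses the method of free Lagrangians of Iwaniec and Onninen \cite{IO}. The minimizers between concentric annuli are known \cite{AIM,IO,Kalaj}, as is an existence theory for bounded doubly connected domains \cite{IKKO}. The minimal surfaces foliated by circles are due to Riemann \cite{Riemann}, and their Lorentzian versions were studied in \cite{LLS}. Their zero-radius limit is the two-charge problem of planar Born--Infeld electrostatics \cite{Pryce,Ferraro}. To our knowledge these surfaces have not been identified with replica saddles before, and the resulting interval kernel and entropies are new.

This paper is organized as follows. Section \ref{sec:setup} sets up the classical problem and proves two general bounds. Sections \ref{sec:half} and \ref{sec:finite} treat the half-line and the finite interval. Section \ref{sec:holo} treats the holographic cut-off, and section \ref{sec:discuss} discusses limitations and open questions. The longer computations are in the appendices.

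\subsection*{Notations and scales}
\begin{itemize}
\item $r$ is the radius of the bare cut-off holes, $D$ is the length of the interval, and $R$ is the IR cut-off of the half-line.
\item $\ell$ is the modulus of the world-sheet. $L$ is that of the target space, equal to $\ln(R/r)$ for the half-line and $2\arcosh(D/2r)$ for the interval.
\item $Q$ is a squared length conjugate to $\ell$. In the representation of \cite{LWX} it takes the value $Q_n=c\mu/6n^2$.
\item $\bK$ and $\bE$ are the complete elliptic integrals with parameter $m$.
\end{itemize}

\section{Entanglement and replica trick: the classical problem}\label{sec:setup}

\subsection{The integral representation: a quick recap}

For the half-line, the target space $\Sigma_n$ is the $n$-fold cover of the annulus $r\le|X|\le R$. For the interval, it is the $n$-fold cyclic cover of the plane with the discs $|X\mp D/2|<r$ removed, where $r<D/2$, together with its $n$ points at infinity. Both are topologically cylinders. The world-sheet is a cylinder of length $\ell$ with coordinate $w=t+i\sigma$ and $\sigma\sim\sigma+2\pi n$.

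Keeping the vacuum in the closed channel of the CFT and dropping boundary entropies, the representation of \cite{LWX} reads
\be\label{eq:master}
Z_n=\int_0^\infty\frac{d\ell}{2\pi\ell}\,K(\ell)\,e^{\gamma\ell},\qquad \gamma=\frac{c}{12n}.
\ee
We take (\ref{eq:master}) as our starting point. The kernel $K$ is a path-integral over maps $X$ from the world-sheet to $\Sigma_n$, including their boundary reparametrizations. At leading order in small $\mu>0$,
\be\label{eq:F}
\begin{gathered}
K(\ell)\approx e^{-F(\ell)/2\pi\mu},\qquad F(\ell)=\inf_X F[X],\\
F[X]=2\int dt\,d\sigma\,|\bar\pd X|^2=\int dt\,d\sigma\left(\tfrac12|\nabla X|^2-\cJ_X\right),
\end{gathered}
\ee
where $\cJ_X$ is the Jacobian. The infimum is over Lipschitz maps into $\Sigma_n$, with $1/X$ as the coordinate near infinity, that take each boundary to the corresponding boundary with winding number one. We do not assume that the maps are harmonic, injective or replica symmetric. The conformal map gives $F(L)=0$.

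\subsection{The large \texorpdfstring{$c$}{c} limit}

When $c\to\infty$ with $c\mu$ fixed, both exponents in (\ref{eq:master}) are of order $c$. Loops of $X$ are of order $c^0$ at fixed world-sheet regulator. Therefore
\be\label{eq:W}
\ln Z_n=-\frac{W(Q)}{2\pi\mu},\qquad W(Q)=\inf_\ell\big[F(\ell)-\pi nQ\ell\big],\qquad Q=\frac{2\mu\gamma}{n}.
\ee
We will find that below a critical value of $Q$ the infimum is attained at a unique $\ell_*(Q)$. This function is real-analytic and independent of $n$. Negative $Q$ therefore gives the analytic continuation of the large $c$ result to $\mu<0$, which is how we define that case.

Since $W(0)=0$ and $W'=-\pi n\ell_*$, we have $\ln Z_n=\frac{n}{2\mu}\int_0^{Q_n}\ell_*\,dQ$. The R\'enyi and von Neumann entropies are then
\be\label{eq:Sn}
S_n=\frac{c}{12}\Big(1+\frac1n\Big)\,\frac{1}{Q_1-Q_n}\int_{Q_n}^{Q_1}\ell_*(Q)\,dQ,\qquad S^{vN}=\frac c6\,\ell_*(Q_1).
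\ee
These are the CFT formulae with $L$ replaced by an average of $\ell_*$.

\subsection{A lower bound for the action}\label{sec:bound}

Suppose that $X_0$ is an orientation-preserving diffeomorphism from a world-sheet of length $\ell_0$ onto $\Sigma_n$, whose induced metric is
\be\label{eq:NV}
|dX_0|^2=N^2dt^2+V^2d\sigma^2,\qquad V^2-N^2=Q=\text{const},\qquad N,V>0.
\ee
We claim that every admissible map $X$, on a world-sheet of any length $\ell$, obeys
\be\label{eq:bound}
F[X]-\pi nQ\ell\;\ge\;F[X_0]-\pi nQ\ell_0=-\int dt\,d\sigma\,N(V-N).
\ee

To prove this, write $X=X_0(\tau,\theta)$, where $(\tau,\theta)$ maps the first cylinder to the second. Let $\cJ=\tau_t\theta_\sigma-\tau_\sigma\theta_t$ and
\be
\delta=\tfrac12\big[(\tau_t-\theta_\sigma)^2+(\tau_\sigma+\theta_t)^2\big]=\tfrac12\big(|\nabla\tau|^2+|\nabla\theta|^2\big)-\cJ .
\ee
The action density is $\mathcal L=\frac12N^2|\nabla\tau|^2+\frac12V^2|\nabla\theta|^2-NV\cJ$, with $N$ and $V$ evaluated at $(\tau,\theta)$. Using (\ref{eq:NV}) we can complete the squares:
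\be
\mathcal L-\frac Q2=-N(V-N)\cJ+
\begin{cases}
N^2\delta+\frac Q2|\nabla(\theta-\sigma)|^2+Q(\theta_\sigma-1), & Q\ge0,\\[1mm]
V^2\delta+\frac{|Q|}2|\nabla(\tau-t)|^2+|Q|(\tau_t-\cJ), & Q\le0.
\end{cases}
\ee
The function $N(V-N)=QN/(N+V)$ is bounded, even near infinity. Since $(\tau,\theta)$ has degree one, the first term integrates to the right side of (\ref{eq:bound}). The last term in each line integrates to zero, because $\oint\theta_\sigma d\sigma=2\pi n$ and $\int\tau_t=\int\cJ=2\pi n\ell_0$. The remaining terms are non-negative and vanish for $X=X_0$, which proves (\ref{eq:bound}).

Equality requires $\delta=0$. Then $\tau$ is harmonic and constant on each boundary, so $\theta_\sigma=\tau_t=\ell_0/\ell$. The winding condition gives $\ell=\ell_0$, and $X$ equals $X_0$ up to a shift of $\sigma$.

A solution of (\ref{eq:NV}) is thus the unique global minimum, with $F(\ell_0)=F[X_0]$ and $\ell_*(Q)=\ell_0$. Given two solutions with $Q\neq Q'$, we can use each as a competitor for the other and obtain
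\be
\pi nQ\,(\ell_0'-\ell_0)<F(\ell_0')-F(\ell_0)<\pi nQ'(\ell_0'-\ell_0).
\ee
Along a continuous family of solutions, $\ell_*$ is therefore strictly increasing, $F'(\ell)=\pi nQ$, and $F$ is strictly convex.

The condition (\ref{eq:NV}) also implies that $X_0$ is harmonic, since both $\pd_tX_0\cdot\nabla^2X_0=\frac12\pd_t(N^2-V^2)$ and its $\sigma$ counterpart vanish. Hence $(X_0,\sqrt Q\,t)$ is a conformally parametrized minimal surface in $\mathbb R^3$ for $Q>0$. For $Q<0$ it corresponds to a maximal surface in $\mathbb R^{2,1}$.

\subsection{Long world-sheets and the Hagedorn bound}\label{sec:hagedorn}

Let $s$ be the length of the shortest loop that winds once around $\Sigma_n$, and suppose that one of the boundaries has this length. For round holes $s=2\pi nr$. To see this, take the polar angle about the nearest end-point, with opposite orientations at the two ends of an interval. It changes by $2\pi n$ along any such loop, and its gradient is at most $1/r$. We now show that
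\be\label{eq:linear}
F(\ell)=\frac{s^2}{4\pi n}\,\ell+\mathcal O(1),\qquad\ell\to\infty.
\ee

For the lower bound, fix a cut of finite length that joins the two boundaries. Let $U$ be the set of points within distance $s$ of the cut. Every loop $X(t,\cdot)$ crosses the cut, so it has length at least $s$ inside $U$, whether or not it leaves $U$. The action density is non-negative, and we may restrict the integral to $X^{-1}(U)$. The Cauchy--Schwarz inequality and the degree formula then give
\be
F[X]\ge\int_{X^{-1}(U)}\big(\tfrac12|\pd_\sigma X|^2-\cJ_X\big)\ge\frac{s^2\ell}{4\pi n}-\text{Area}(U).
\ee
For the upper bound, start from the conformal map. At the shortest boundary attach a collar of unit length, mapped into that boundary, along which the parametrization becomes uniform. Let the string stay there for the remaining length $\ell-L-1$. This costs $s^2/4\pi n$ per unit length, which proves (\ref{eq:linear}).

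Comparing (\ref{eq:linear}) with the growth of $e^{c\ell/12n}$, we see that with the classical kernel the integral (\ref{eq:master}) converges at large $\ell$ if
\be\label{eq:hag}
s>\beta_H=2\pi\sqrt{c\mu/6},
\ee
and diverges if $s<\beta_H$. For round holes, (\ref{eq:hag}) reads $r^2>Q_n$. The divergence comes from a string wound around the hole becoming tachyonic, as in the usual Hagedorn transition \cite{AW}. It occurs when the local temperature at the edge of the hole reaches $1/\beta_H$, in line with the stretched-horizon picture of \cite{Susskind}.

\section{R\'enyi entropies on a semi-infinite line}\label{sec:half}

\subsection{Kernel function for all \texorpdfstring{$\ell$}{l}}

The rotationally symmetric harmonic map is
\be\label{eq:radial}
X=\rho(t)e^{i\sigma},\qquad\rho(t)=\frac{r\sinh(\ell-t)+R\sinh t}{\sinh\ell},\qquad0\le t\le\ell.
\ee
It has $\rho^2-\rho'^2=Q=r^2-v^2$, where
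\be
v=\rho'(0)=\frac{R-r\cosh\ell}{\sinh\ell}.
\ee
As $\ell$ grows, $v$ decreases strictly from $+\infty$ to $-r$. It vanishes at $\ell_c=\arcosh(R/r)$, which is known as the Nitsche bound \cite{IKO}. The action of (\ref{eq:radial}) is the one found in \cite{LWX},
\be
F_0(\ell)=4\pi n\,rR\,\frac{\sinh^2\frac{\ell-L}2}{\sinh\ell},\qquad F_0'(\ell)=\pi n(r^2-v^2).
\ee

For $\ell<\ell_c$ the function $\rho$ is increasing, and section \ref{sec:bound} applies. Taking the limit $\ell\to\ell_c$ extends the inequality (\ref{eq:bound}) to $Q=r^2$. For $\ell>\ell_c$ this inequality is saturated by the critical map preceded by a stretch of length $\ell-\ell_c$ on which $X=re^{i\sigma}$. Therefore
\be\label{eq:Fhalf}
F(\ell)=\begin{cases}F_0(\ell),&\ell\le\ell_c,\\ F_0(\ell_c)+\pi nr^2(\ell-\ell_c),&\ell\ge\ell_c.\end{cases}
\ee
These minimizers are the ones found in \cite{AIM,IO,Kalaj}.

\subsection{The effective cut-off}

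For $Q<r^2$ the saddle has $v=\sqrt{r^2-Q}$. We can write $\rho=\hat re^t+(Q/4\hat r)e^{-t}$, with
\be\label{eq:rhat}
\hat r=\frac12\left(r+\sqrt{r^2-Q}\right).
\ee
Defining $\hat R$ in the same way and evaluating (\ref{eq:bound}), we obtain
\be\label{eq:Zhalf}
\ell_*=\ln\frac{\hat R}{\hat r},\qquad \ln Z_n=\gamma\left[\ln\frac{\hat R}{\hat r}-\frac{Q}{8\hat r^2}+\frac{Q}{8\hat R^2}\right].
\ee
Thus $\hat r$ is the effective entanglement cut-off. For $\mu>0$ the bare radius can be lowered to the Hagedorn value $r=\eT/n$, and for $\mu<0$ it can be lowered to zero. In both cases
\be
\hat r\ge\frac{\sqrt{|Q_n|}}2=\frac{\eT}{2n},
\ee
with equality at the end of the range. This is the scale that \cite{LWX} extracted at large $c$ from an exponentially small term, including its coefficient. Here it appears on the dominant saddle.

\subsection{The fate of the non-perturbative saddle-point}\label{sec:np}

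If $F_0$ is used for all $\ell$, the equation $F_0'=\pi nQ$ has a second solution for $0<Q<r^2$, namely $v=-\sqrt{r^2-Q}$. It amounts to replacing $\hat r$ by $Q/4\hat r$. For small $Q$,
\be\label{eq:np}
e^{-\ell_{n.p.}}\approx\frac{Q}{4rR}=\frac{c\mu}{24n^2\,rR},
\ee
which is the non-perturbative saddle of \cite{LWX} at large $c$.

Since $v<0$, this string starts by moving into the hole, and turns back at radius $\sqrt Q<r$. It is therefore not a map into $\Sigma_n$. This conclusion holds for any $0<Q<r^2$, so the one-loop shift of $c$ found in \cite{LWX} does not affect it. The negative modes found there for $n>1$ also occur only at $\ell>\ell_c$.

One could enlarge the path-integral to allow such maps. The second saddle is then a local maximum of $F_0-\pi nQ\ell$, because $F_0''=-2\pi nvv'<0$. Moreover $F_0\to2\pi nr^2$ at large $\ell$, so (\ref{eq:master}) would diverge for every $\mu>0$. With the convex kernel (\ref{eq:Fhalf}) neither problem arises. The second saddle survives as the second sheet of (\ref{eq:rhat}), whose branch point sets the radius of convergence of the series in $c\mu$.

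Equation (\ref{eq:np}) also explains the mismatch mentioned in the introduction. At fixed outer radius, the inner radius of this saddle is $Q/4r=c\mu/24n^2r$, which is exactly the finite-interval value in \cite{LWX}. The half-line scaling $\sqrt{c\mu}$ arose from setting $rR=1$ and sharing $\ell_{n.p.}$ equally between the UV and IR ends.

\section{R\'enyi entropies on a finite interval}\label{sec:finite}

\subsection{The exact saddle-point}

By section \ref{sec:bound}, we need a minimal surface that has a planar end and is bounded by two circles in parallel planes. This suggests Riemann's surface \cite{Riemann}. We write it in a form in which (\ref{eq:NV}) can be checked directly for both signs of $Q$.

Let $|t|\le\ell/2$, and choose parameters $a>0$ and $m<1/2$. Define angles $\alpha(t)$ and $\beta(\sigma)$, both vanishing at the origin, by
\be
\begin{aligned}
\frac{d\alpha}{dt}&=\omega\Delta_\alpha,&\Delta_\alpha^2&=m+(1-m)\cos^2\alpha,\\
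\frac{d\beta}{d\sigma}&=\omega\Delta_\beta,&\Delta_\beta^2&=1-m+m\cos^2\beta,
\end{aligned}
\qquad\omega=\frac{2\bK}{\pi}.
\ee
These are Jacobi amplitudes with complementary parameters. The value of $\omega$ ensures that $\beta$ advances by $2\pi$ when $\sigma$ does. The solution is
\be\label{eq:X}
\boxed{\;X=a\left[I(\alpha)+\Delta_\alpha\,\frac{\sin\alpha\cos\beta-i\sin\beta}{1-\cos\alpha\cos\beta}\right],\qquad I(\alpha)=(1-m)\int_0^\alpha\frac{\cos^2\alpha'}{\Delta_{\alpha'}}\,d\alpha'.\;}
\ee
At $m=0$ it reduces to the conformal map $a\coth(w/2)$.

To verify it, let $h=1-\cos\alpha\cos\beta$, and let $Y$ denote the fraction in (\ref{eq:X}). The quantity
\be
e^{i\varphi}=\frac{\cos\beta-\cos\alpha-i\sin\alpha\sin\beta}{h}
\ee
has unit modulus, and
\be
Y\sin\alpha=\cos\alpha+e^{i\varphi},\qquad\pd_\alpha Y=-\frac{\cos\beta}he^{i\varphi},\qquad\pd_\beta Y=-\frac ihe^{i\varphi}.
\ee
These identities give $\pd_tX=-Ne^{i\varphi}$ and $\pd_\sigma X=-iVe^{i\varphi}$, with
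\be\label{eq:NVint}
N=a\omega\,\frac{(1-m)\cos\alpha+m\cos\beta}h,\qquad V=a\omega\,\frac{\Delta_\alpha\Delta_\beta}h.
\ee
Expanding the squares shows that $\Delta_\alpha^2\Delta_\beta^2-[(1-m)\cos\alpha+m\cos\beta]^2=m(1-m)h^2$. Hence $V^2-N^2$ is constant, with
\be\label{eq:Q}
Q=a^2\omega^2m(1-m).
\ee

The first identity for $Y$ also gives
\be\label{eq:circles}
X=a\big(I+\Delta_\alpha\cot\alpha\big)+\frac{a\Delta_\alpha}{\sin\alpha}\,e^{i\varphi},
\ee
so each line of constant $t\ne0$ is mapped to a circle. Let $\alpha_0=\alpha(\ell/2)$ and $I_0=I(\alpha_0)$. Using the symmetry $X(-t,\sigma)=-\overline{X(t,\sigma)}$, the boundary conditions become
\be\label{eq:bc}
r=\frac{a\Delta_{\alpha_0}}{\sin\alpha_0},\qquad\frac D2=aI_0+r\cos\alpha_0,\qquad\ell=\frac2\omega\int_0^{\alpha_0}\frac{d\alpha}{\Delta_\alpha}.
\ee
The optimal boundary reparametrization, which was found approximately in \cite{LWX}, is $\tan\frac\varphi2=-\cot\frac{\alpha_0}2\tan\frac\beta2$.

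It remains to check that $X$ is a diffeomorphism. By (\ref{eq:NVint}), $N$ is positive everywhere if and only if
\be\label{eq:graph}
(1-m)\cos\alpha_0>|m|.
\ee
For $m\le0$ this follows from $\Delta_{\alpha_0}^2>0$. When $N>0$ the circles (\ref{eq:circles}) are strictly nested, and they tend to the imaginary axis as $t\to0^\pm$. They therefore foliate the exterior of the two discs. Near the pole at $\alpha=\beta=0$ we have $1/Y=(\sin\alpha\cos\beta+i\sin\beta)/(1+\cos\alpha\cos\beta)$, so $1/X$ is smooth with non-zero Jacobian. Thus $X$ is a diffeomorphism for $n=1$, and it lifts to the $n$-fold covers. By section \ref{sec:bound} it is the unique global minimum. In particular, replica symmetry is unbroken.

\subsection{Kernel function}

In appendix \ref{app:range} we show that for every $D>2r$, the conditions (\ref{eq:bc}) and (\ref{eq:graph}) have exactly one solution for each $m$ below a critical value $m_c\in(0,\frac12)$. As $m$ increases from $-\infty$ to $m_c$, $Q$ increases from $-\infty$ to $Q_c$ and $\ell$ increases from $0$ to a value $\ell_c$. Here
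\be\label{eq:Qc}
Q_c=r^2\omega^2(1-2m)\big|_{m=m_c}.
\ee
For $r\ll D$ one has $m_c\approx4r^2/D^2$ and $Q_c\approx r^2(1-6r^2/D^2)$.

The action is evaluated in appendix \ref{app:action}. With $\zeta=\bE/\bK-1+m$, the exact classical kernel for all $\ell\le\ell_c$ is given by
\be\label{eq:Fint}
\boxed{\;F(\ell)=2\pi n\omega\left[r^2\Big(I_0+\frac{\zeta\omega\ell}2\Big)-a^2\zeta I_0-\frac{\bE}{\bK}\,ar\cos\alpha_0\right].\;}
\ee

For $\ell>\ell_c$ we have the bounds
\be\label{eq:beyond}
Q_c\le\frac{F(\ell)-F(\ell_c)}{\pi n(\ell-\ell_c)}\le\frac{Q_c}{(1-2m_c)^2}.
\ee
The first is (\ref{eq:bound}) in the limit $Q\to Q_c$. For the second, extend the critical map by letting the string stay on the boundary. There (\ref{eq:NVint}) gives $N\le2a\omega m_c(1-m_c)/(1-2m_c)$, and so $V^2\le Q_c/(1-2m_c)^2$. The two bounds agree up to a relative error of order $r^2/D^2$. The lower one shows that for $Q<Q_c$ the region $\ell>\ell_c$, which contains the second saddle of \cite{LWX}, contributes only an exponentially decaying tail.

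\subsection{Non-perturbative analysis}

Equations (\ref{eq:Q}), (\ref{eq:bc}) and (\ref{eq:Fint}) determine $\ell_*(Q)$ and
\be
\ln Z_n=\gamma\ell_*-\frac{F(\ell_*)}{2\pi\mu}
\ee
for all $Q\le Q_c$. The entropies follow from (\ref{eq:Sn}). For $Q>r^2$ the partition function diverges by section \ref{sec:hagedorn}. In the narrow window $Q_c<Q<r^2$ it is finite, but we do not have a closed form.

Two limits are instructive. For a long interval at fixed $j=Q/4\hat r^2\in[-1,1)$, appendix \ref{app:expansion} gives
\be\label{eq:long}
\frac{\ell_*}2=\Big(1+\frac{2Q}{D^2}\Big)\ln\frac D{\hat r}-\frac{\hat r^2}{D^2}\Big(1-j^2-\frac{8j^2}{1-j}\Big)+\mathcal O\Big(\frac{\hat r^4}{D^4}\ln^2\frac D{\hat r}\Big).
\ee
The effective cut-off is the same $\hat r$ as on the half-line, and no rescaling of the interval is needed.

For $Q<0$ we can also take $r\to0$ at any $D$. Put $b=-m>0$ and $\cR(x)=x(x-b)(1+b-x)$, and define the periods
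\be\label{eq:J}
J_k=\int_b^{1+b}\frac{x^k\,dx}{\sqrt{\cR}},\qquad\tilde J_k=\int_0^b\frac{x^k\,dx}{\sqrt{-\cR}}.
\ee
The substitution $x=b\cos^2\beta$ gives $\tilde J_0=\pi\omega$ and $\tilde J_1=-\pi\omega\zeta$. The limit $r\to0$ means $\Delta_{\alpha_0}=0$, and the substitution $x=(1+b)\cos^2\alpha$ in (\ref{eq:bc}) then gives $D=aJ_1$ and $\omega\ell=J_0$. Therefore
\be\label{eq:r0}
\frac D{\sqrt{|Q|}}=\frac{\pi J_1}{\tilde J_0\sqrt{b(1+b)}},\qquad\ell_*=\frac{\pi J_0}{\tilde J_0},\qquad\ln Z_n=\gamma\left[\ell_*+\frac{\pi J_1\tilde J_1}{b(1+b)\tilde J_0^2}\right].
\ee
All R\'enyi entropies are finite, so the deformation has replaced the bare cut-off completely. The limits $b\to0$ and $b\to\infty$ show that $S^{vN}$ interpolates between $\frac c3\ln(2D/\eT)$ for long intervals and the volume law $cD/6\eT$ for short ones.

\section{R\'enyi entropies at a finite holographic cut-off}\label{sec:holo}

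\subsection{Dependence on the Weyl frame}\label{sec:frame}

In our normalization, the result of \cite{LLST} for $\mu<0$ is
\be\label{eq:RT}
D\,\pd_DS^{vN}=\frac c3\left(1+\frac{4\eT^2}{D^2}\right)^{-1/2}.
\ee
Equation (\ref{eq:r0}) agrees with this in the coefficients of both the logarithm and the volume law, but the two functions differ in between. For instance, (\ref{eq:long}) contains a term $D^{-2}\ln D$ which is absent from (\ref{eq:RT}).

The origin of this term is visible at first order in $\mu$. For small $Q$ we have $F=\frac12\int(V-N)^2\approx\frac{Q^2}8\int N^{-2}$. The relation $F'=\pi nQ$ gives $W\approx-\pi nQL-F$. With $w(X)$ the conformal map to the cylinder, this is
\be
\ln Z_n=\gamma L+\frac\mu\pi\int_{\Sigma_n}dA\,|T|^2+\mathcal O(\mu^2),\qquad T=-\frac\gamma{2n}\,w'(X)^2.
\ee
For $\gamma=\frac c{12}(\frac1n-n)$, this $T$ is the stress tensor of a pair of twist operators \cite{CC}, and we recover the first-order $T\bar T$ correction. The value $\gamma=c/12n$ in (\ref{eq:master}) is that of the cylinder frame. It omits the Schwarzian term, and so leaves $T\neq0$ at $n=1$.

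The representation (\ref{eq:master}) therefore depends on the Weyl frame of its CFT factor. Our solutions are valid for any $\gamma$, which enters only through the relation between $Q$ and $n$. At $r=0$ this relation can instead be fixed by requiring a smooth bulk geometry, with no choice of frame. We now do so.

\subsection{The cut-off surface}

Let $\mu<0$, set the AdS radius to one, and normalize the stress tensor by $\delta\ln Z=\frac12\int dA\,T^{ab}\delta g_{ab}$. In the dictionary of \cite{MMV,KLM}, the cut-off surface has the metric $|dX|^2/\eT^2$ and the extrinsic curvature
\be
\mathcal K^a{}_b=\delta^a_b-2\pi\mu\big(\delta^a_b\operatorname{tr}T-T^a{}_b\big).
\ee
The Gauss equation $\det\mathcal K=1$ is the trace-flow equation $\operatorname{tr}T=2\pi\mu\det T$, and the Codazzi equation is the conservation of $T$.

Both are solved by any map obeying (\ref{eq:NV}). In the orthonormal frame along $t$ and $\sigma$, take
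\be\label{eq:T}
T=\frac1{2\pi\mu}\operatorname{diag}\Big(1-\frac NV,\;1-\frac VN\Big),\qquad\mathcal K=\operatorname{diag}\Big(\frac VN,\;\frac NV\Big).
\ee
The Gauss equation is immediate, and the Codazzi equations reduce to $d(V^2-N^2)=0$. We use the map (\ref{eq:X}) with $r=0$ and $m=-b$. Then $T$ decays at infinity. The function $V$ vanishes at the two end-points, where the cut-off surface has conical tips.

The surface can be constructed with the holomorphic representation of flat surfaces in $\mathbb H^3$ \cite{GMM}. (Flat surfaces with two singular points in smooth $\mathbb H^3$ were constructed in \cite{CMM}. Here we need a non-trivial holonomy.) View $\mathbb H^3$ as the positive Hermitian matrices $\mathcal H$ of unit determinant, with metric $-\det d\mathcal H$. Solve
\be\label{eq:lax}
\pd_w\Psi=\mathcal U\Psi,\qquad\mathcal U=\frac1\eT\begin{pmatrix}0&\pd X\\ \pd\bar X&0\end{pmatrix},\qquad\det\Psi=1,
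\ee
and set $\mathcal H=\Psi^\dagger\Psi$. The unit normal is $\nu=\Psi^\dagger\sigma_3\Psi$. After the factors of $\Psi$ are stripped off, $d\mathcal H$ and $d\nu$ are off-diagonal, with upper-right entries $-e^{i\varphi}(Ndt+iVd\sigma)/\eT$ and $-e^{i\varphi}(Vdt+iNd\sigma)/\eT$. This gives the required metric and extrinsic curvature.

The quotient of a smooth replica-symmetric bulk by $\mathbb Z_n$ has a cone angle $2\pi/n$ around a geodesic, the cosmic brane \cite{LM}. Its length gives the refined R\'enyi entropy \cite{Dong,DS},
\be
\tilde S_n\equiv(1-n\pd_n)\ln Z_n=\frac c6\times\text{Length},\qquad S_n=\frac n{1-n}\int_n^1\frac{dn'}{n'^2}\,\tilde S_{n'}.
\ee
We therefore need the holonomy of (\ref{eq:lax}) under $\sigma\to\sigma+2\pi$, and the distance between the two tips.

\subsection{Exact R\'enyi entropies}

The system (\ref{eq:lax}) is of Lam\'e type, and we solve it in appendix \ref{app:holonomy}. Define
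\be\label{eq:Pi}
\begin{gathered}
\eta=\frac{\eT^2}{a^2},\qquad\Lambda^2=\frac{(\eta+b)(\eta+b+1)}\eta,\\
\Pi=\Lambda\int_b^{1+b}\frac{x\,dx}{(x+\eta)\sqrt{\cR}},\qquad\tilde\Pi=\Lambda\int_0^b\frac{x\,dx}{(x+\eta)\sqrt{-\cR}}.
\end{gathered}
\ee
The holonomy is a rotation by $2\pi+2\tilde\Pi$ about the geodesic through the two tips, and the tips are a distance $\Pi$ apart. Together with $D=aJ_1$, this gives
\be\label{eq:holo}
\boxed{\;\tilde S_n=\frac c6\,\Pi,\qquad\frac1n=1+\frac{\tilde\Pi}\pi,\qquad\frac D\eT=\frac{J_1}{\sqrt\eta}.\;}
\ee
Appendix \ref{app:periods} shows that the last two equations have exactly one solution $(b,\eta)$ for every $D>0$ and $0<n<1$. We can check (\ref{eq:holo}) in four ways.

\begin{itemize}
\item As $n\to1$ we have $b\to0$, $\eta\to4\eT^2/D^2$ and $\Pi\to2\arsinh\eta^{-1/2}$. Hence $S^{vN}=\frac c3\arsinh(D/2\eT)$, which reproduces (\ref{eq:RT}). At the next order $\tilde\Pi\approx\pi b\sqrt{1+\eta}/2\eta$, so that
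\be
|Q|\approx\frac{2(1-n)\,\eT^2}{\sqrt{1+4\eT^2/D^2}}.
\ee
This is the squared length at which \cite{LLST} found the stress tensor to be smoothed near the end-points.

\item For $D\gg\eT$ at fixed $n$, both $b$ and $\eta$ are small, and $\Lambda\approx1/n$. Then
\be
\tilde S_n\approx\frac c3\left[\frac1n\ln\frac{2nD}{\eT\sqrt{1-n^2}}-\artanh n\right],
\ee
which has the CFT coefficient of the logarithm. In this limit $Q\approx\frac{c\mu}6(n^{-2}-1)$, which is the twist-operator value of section \ref{sec:frame}.

\item As $n\to0$ we have $b\to\infty$ and $\tilde S_n\to cD/6\eT$. The length of the brane tends to that of the interval on the cut-off surface. The zeroth R\'enyi entropy is finite, as it is on the sphere \cite{DS}.

\item The $D$-dependence can be computed without the cosmic brane formula. Inserting a strip along the line $t=0$ of each sheet changes $D$, so by (\ref{eq:T}) and (\ref{eq:flux}),
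\be\label{eq:force}
\pd_D\ln Z_n=\frac1{2\pi\mu}\oint_{t=0}(V-N)\,d\sigma=-\frac{n\,a\tilde J_1}{\pi\mu}.
\ee
Appendix \ref{app:periods} proves that $(1-n\pd_n)$ applied to (\ref{eq:force}) equals $\frac c6\pd_D\Pi$ for all $D$ and $0<n<1$. The field-theory and bulk computations therefore agree to all orders in $c\mu$.
\end{itemize}

For $n>1$ and $\mu<0$ the continuation has $Q>0$, and $V$ cannot vanish on a real solution. A similar obstruction appears on the sphere \cite{DS}. On the other hand, the holonomy (\ref{eq:Theta}) and the force (\ref{eq:force}) involve $\eT$ only through $\eta=-c\mu/6a^2$. They continue to $\mu>0$, where for long intervals they are real for $n>1$.

\section{Discussions and outlooks}\label{sec:discuss}

We have solved the classical problem behind the replica representation of \cite{LWX}. The $T\bar T$ length-scale takes over from the bare cut-off on the dominant saddle, through the function $\hat r$, and it does so in the same way for a half-line and for an interval. For $\mu<0$ the take-over is smooth. For $\mu>0$ it ends at a Hagedorn point. The zero-radius solution also gives the holographic R\'enyi entropies of an interval at a finite cut-off.

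We list what has not been shown. Firstly, our entropies are leading order in $c$, and sections \ref{sec:half} and \ref{sec:finite} assume vacuum dominance in the closed channel. At finite $c$ the string fluctuates against the edge of the hole, and this may shift the Hagedorn radius. Secondly, we locate the transition but do not describe the phase beyond it, and for the interval we lack a closed form in the window $Q_c<Q<r^2$. Thirdly, the results at $r>0$ are statements about the representation (\ref{eq:master}), and they inherit its dependence on the Weyl frame. A CFT factor that includes the full Liouville action would depend on the shapes of the boundaries as well as on $\ell$. Lastly, in section \ref{sec:holo} we assumed that the replica-symmetric saddle connected to the Ryu--Takayanagi geodesic is the relevant one. We have no analogue of (\ref{eq:bound}) for the gravitational action, and we have not examined the global embedding of the cut-off surface.

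The argument of section \ref{sec:bound} does not use the shape of the target. It could be applied to other regulators, including smoothly resolved cones. Several intervals require a new idea, since the constant $Q$ is then replaced by a quadratic differential with zeros.

\appendix

\section{Range of the parameters}\label{app:range}

Let $y=\Delta_\alpha/\sin\alpha$, so that $y^2=m+\cot^2\alpha$, and let $P(y)=(y^2-m)(y^2+1-m)$. The centre $\xi=I+\Delta_\alpha\cot\alpha$ of the circles (\ref{eq:circles}) obeys $d\xi/dy=y^2/\sqrt P$, and $\xi-y\to0$ as $\alpha\to0$. From now on $y=r/a$ denotes the boundary value. Then (\ref{eq:bc}) becomes
\be\label{eq:Dy}
\frac D{2r}-1=\frac1y\int_y^\infty ds\left(1-\frac{s^2}{\sqrt{P(s)}}\right),\qquad\ell=\frac2\omega\int_y^\infty\frac{ds}{\sqrt{P(s)}}.
\ee

\paragraph{Existence and uniqueness.}
For $m\le0$ the condition (\ref{eq:graph}) holds for all $y>0$. For $0<m<\frac12$ it reads $y^2>y_0^2=m(1-m)/(1-2m)$. Since $P-s^4=(1-2m)s^2-m(1-m)$, the first integrand in (\ref{eq:Dy}) is positive in both cases. The right side of the first equation therefore has a negative $y$-derivative, and it tends to zero at large $y$. For $m\le0$ it diverges as $y\to0$. For $m>0$ its value at $y_0$ is
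\be
\int_1^\infty ds\left(1-\frac{s^2}{\sqrt{s^4+\chi(s^2-1)}}\right),\qquad\chi=\frac{(1-2m)^2}{m(1-m)},
\ee
which decreases strictly from $\infty$ to $0$ as $m$ goes from $0$ to $\frac12$. Let $m_c$ be the point where it equals $D/2r-1$. There is then a unique solution $y(m)$ for each $m<m_c$, and it is analytic in $m$. Setting $y=y_0$ in (\ref{eq:Q}) gives (\ref{eq:Qc}).

\paragraph{Monotonicity.}
Let $B=\omega^2(1-2m)$ and $C=\omega^4m(1-m)$. Eliminating $a$ in favour of $Q$, we find
\be\label{eq:H}
\frac D2-r=\int_r^\infty d\rho\left[1-\Big(1+\frac H{\rho^4}\Big)^{-1/2}\right],\qquad H=\frac{Q(B\rho^2-Q)}C.
\ee
We have $B'<0$, because $\sqrt B$ is the average over $\beta$ of $\sqrt{(1-2m)/(1-m\sin^2\beta)}$, which decreases with $m$.

For $0<m<m_c$ we also have $C'>0$ and $B\rho^2>Q$, so $\pd_mH<0$ at fixed $Q$. For $m<0$, write
\be
H=|Q|\left(\frac{\rho^2}B+\frac{|Q|}{B^2}\right)\frac4{1-(1-2m)^{-2}},
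\ee
which shows that $\pd_mH>0$. Since the left side of (\ref{eq:H}) is fixed, $dQ/dm$ cannot vanish for $m\ne0$. At $m=0$ it equals $a^2$. Hence $dQ/dm>0$ throughout, and $\ell_*$ is analytic in $Q$. For $Q<0$ the right side of (\ref{eq:H}) remains continuous and strictly monotonic in $m$ at $r=0$, which justifies the limit (\ref{eq:r0}).

\paragraph{The limit $m\to-\infty$.}
Here $\omega\sqrt{|m|}\to\infty$. Using $s^2+|m|\le\sqrt P\le s^2+1+|m|$ in (\ref{eq:Dy}), we get $\ell\le\pi/(\omega\sqrt{|m|})$ and $y\,(D/2r-1)\le\frac\pi2\sqrt{1+|m|}$. Therefore $\ell\to0$ and $|Q|=r^2\omega^2|m|(1+|m|)/y^2\to\infty$.

\section{The on-shell action}\label{app:action}

Let $\langle\cdot\rangle$ denote the average over $\sigma$. The function $g=\pd\bar X=\frac12(V-N)e^{-i\varphi}$ is holomorphic. It has double zeros at the poles of $X$, because $V-N=Q/(V+N)$. Since $|\bar\pd X|^2=\bar\pd(Xg)$, Stokes' theorem gives two equal boundary terms,
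\be\label{eq:Fbdy}
F=2\pi n\Big\langle(V-N)\Big(r+\frac D2e^{-i\varphi}\Big)\Big\rangle_{t=\ell/2}.
\ee
On the boundary $\langle V\rangle=r$. It remains to find $\langle g\rangle$ and $\langle N\rangle$.

The average $\langle g\rangle$ is independent of $t$, so we evaluate it at $t=0$. There $e^{i\varphi}=-1$ and $V-N=a\omega\big[m-(1-\Delta_\beta)/(1-\cos\beta)\big]$. Dropping a term odd in $\cos\beta$ and integrating by parts,
\be\label{eq:flux}
\begin{aligned}
\langle V-N\rangle_{t=0}&=\frac a{2\pi}\left[4m\bK-\int_0^{2\pi}\frac{\Delta_\beta^{-1}-1}{\sin^2\beta}\,d\beta\right]=\frac a{2\pi}\left[4m\bK-\int_0^{2\pi}\frac{m\cos^2\beta}{\Delta_\beta^3}\,d\beta\right]\\
&=\frac{2a}\pi\big[\bE-(1-m)\bK\big]=a\omega\zeta.
\end{aligned}
\ee
Thus $2\langle g\rangle=\langle\pd_tX\rangle=-a\omega\zeta$. In particular $X$ contains a term linear in $t$, which was set to zero in the approximate treatment of \cite{LWX}.

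As $\alpha\to0^+$ we have $\sin\alpha/h\to2\pi\delta(\beta)$, so $\langle X\rangle\to a/\omega$. Hence $\langle X\rangle=a/\omega-a\omega\zeta t$ for $t>0$. From (\ref{eq:X}) and (\ref{eq:NVint}), the boundary value of $N$ is
\be
N=a\omega(1-m)\cos\alpha_0+\frac{\omega r}a\big(\operatorname{Re}X-aI_0\big).
\ee
Its average is $\langle N\rangle=r+a\omega(1-m)\cos\alpha_0-\omega r(I_0+\zeta\omega\ell/2)$. Substituting in (\ref{eq:Fbdy}) and using (\ref{eq:bc}) gives (\ref{eq:Fint}).

\section{Expansion for long intervals}\label{app:expansion}

In (\ref{eq:Dy}) substitute $s=p+m/4p$, so that
\be
\frac{ds}{\sqrt P}=\frac{dp}p\left(1+p^2-\frac m2+\frac{m^2}{16p^2}\right)^{-1/2},\qquad p\ge p_0=\tfrac12\big(y+\sqrt{y^2-m}\big).
\ee
Since $|m|\le4p_0^2$, the last two terms in the bracket are uniformly of order $p_0^2$ and can be expanded. With $\lambda=\ln(2/p_0)$ and $\omega\approx1+m/4$, we find, up to terms of order $p_0^4\lambda$,
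\be
\frac\ell2=\lambda+\frac{p_0^2}4-\frac m4-\frac{m^2}{64p_0^2},\qquad\frac D{2a}=1+\frac{p_0^2}2-\frac{m\lambda}2-\frac m4-\frac{m^2}{32p_0^2}.
\ee
Equation (\ref{eq:Q}) gives $a^2m\approx Q(1+m/2)$. Hence $m\approx4jp_0^2$ and $ap_0\approx\hat r\,[1-2j^2p_0^2/(1-j)]$. Eliminating $a$, and using $p_0\approx2\hat r/D$ in the correction terms, gives (\ref{eq:long}).

\section{Holonomy and length of the cosmic brane}\label{app:holonomy}

Define the meromorphic functions $x=2\pd X/a\omega$ and $\tilde x=2\pd\bar X/a\omega$. By (\ref{eq:Q}) they obey $x\tilde x=b(1+b)$. On the line $t=0$, the half-argument formula gives
\be
x=b+\frac{1+\Delta_\beta}{1-\cos\beta}=b+\frac1{\operatorname{sn}^2(\omega\sigma/2\,|\,m)}.
\ee
It follows that $x'^2=\omega^2\cR(x)$, where a prime denotes $\pd_w$. The function $\tilde x$ obeys the same equation. Setting $q=-x'/\omega x$, we have
\be
q^2=1+2b-x-\tilde x,\qquad q'=\frac\omega2(x-\tilde x).
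\ee
These relations imply $\mathcal M'=[\mathcal U,\mathcal M]$ and $\mathcal M^2=\Lambda^2$, where
\be
\mathcal U=\frac\omega{2\sqrt\eta}\begin{pmatrix}0&x\\ \tilde x&0\end{pmatrix},\qquad\mathcal M=\begin{pmatrix}q&(x+\eta)/\sqrt\eta\\ (\tilde x+\eta)/\sqrt\eta&-q\end{pmatrix}.
\ee
The flow (\ref{eq:lax}) therefore preserves the eigenlines of $\mathcal M$. Its first component fixes the normalization, and up to a constant the columns of $\Psi$ can be taken to be
\be
\psi_\pm=\frac{e^{\pm\Phi/2}}{\sqrt{x+\eta}}\begin{pmatrix}x+\eta\\ \sqrt\eta\,(\pm\Lambda-q)\end{pmatrix},\qquad\Phi'=\frac{\omega\Lambda x}{x+\eta}.
\ee

\paragraph{The angle.}
Along $t=0$, the function $x$ covers $[1+b,\infty)$ twice in each period. So $\Phi$ increases by $i\Theta$, with
\be\label{eq:Theta}
\Theta=2\Lambda\int_{1+b}^\infty\frac{x\,dx}{(x+\eta)\sqrt{-\cR}}.
\ee
This is a rotation by $\Theta$ about the geodesic of diagonal matrices $\mathcal H$. For $\eta>0$ we deform the contour around $[1+b,\infty)$ onto the cut $[0,b]$ and the pole at $x=-\eta$. Since $\cR(-\eta)=\eta^2\Lambda^2$, the pole contributes $2\pi$, and $\Theta=2\pi+2\tilde\Pi$. The angle is fixed absolutely, and not only modulo $2\pi$, by continuity from the smooth geometry at $b=0$.

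\paragraph{The length.}
The line $\sigma=\pi$ is mapped to the interval itself, and $x$, $\tilde x$ and $q$ are real on it. At $t=0$ we have $(x,\tilde x)=(1+b,b)$. As $|t|$ grows, $x$ decreases and $\tilde x$ increases, until they meet at the tips, where $V=0$. There $\mathcal M$ is real and symmetric, so $\psi_+$ and $\psi_-$ are orthogonal. The tips thus lie on the axis of the rotation, at the proper positions
\be
\ln\frac{|\psi_+|}{|\psi_-|}=\operatorname{Re}\Phi-\artanh\frac q\Lambda.
\ee
Using $\Lambda^2-q^2=(x+\eta)(\tilde x+\eta)/\eta$, we have
\be
\frac d{dt}\artanh\frac q\Lambda=\frac{\omega\Lambda}2\left(\frac x{x+\eta}-\frac{\tilde x}{\tilde x+\eta}\right).
\ee
The distance between the tips is therefore
\be
\omega\Lambda\int_0^{\ell/2}dt\left(\frac x{x+\eta}+\frac{\tilde x}{\tilde x+\eta}\right)=\Pi,
\ee
because $x$ and $\tilde x$ together sweep out $[b,1+b]$ once.

\section{Identities for the periods}\label{app:periods}

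The periods obey
\be\label{eq:GM}
\pd_\eta\Pi=-\frac{\eta J_1+b(1+b)J_0}{2\eta^2\Lambda},\qquad(\pd_b-\pd_\eta)\Pi=\frac{\Lambda J_0}{2\eta},\qquad\pd_bJ_1=\frac{J_0}2.
\ee
The same relations hold with tildes, since both sets are closed contour integrals of the same differentials. The first follows from
\be
\pd_\eta\frac{\Lambda x}{(x+\eta)\sqrt\cR}=-\frac{\eta x+b(1+b)}{2\eta^2\Lambda\sqrt\cR}-\pd_x\frac{\sqrt\cR}{\eta\Lambda(x+\eta)}.
\ee
For the other two, put $x=b+z$. The integrand of $J_1$ becomes $\sqrt{(b+z)/z(1-z)}$, and that of $\Pi$ becomes $\sqrt{(b+z)/\eta}$ times a function of $z$ and $\eta+b$.

\paragraph{Unique solvability.}
At fixed $D$ we have $\eta=(\eT J_1/D)^2$, so $d\eta/db=\eta J_0/J_1$. Let $x_1=J_1/J_0\in(b,1+b)$ and $x_2=\tilde J_1/\tilde J_0\in(0,b)$. Then (\ref{eq:GM}) gives
\be
\frac{d\tilde\Pi}{db}=\frac{\tilde J_0}{2\eta\Lambda}\left[\eta\Big(1-\frac{x_2}{x_1}\Big)+(b-x_2)+(1+b)\Big(1-\frac b{x_1}\Big)\right]>0.
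\ee
Also $\tilde\Pi\to0$ as $b\to0$. As $b\to\infty$, both $\eta$ and $\Lambda^2$ grow linearly in $b$, and the region $b/2<x<b$ contributes a term of order $\ln b$ to $\tilde\Pi$. Hence $1/n$ takes every value in $(1,\infty)$ exactly once.

\paragraph{Agreement with the stress tensor.}
Note that $\tilde S_n$ is the derivative of $n^{-1}\ln Z_n$ with respect to $1/n$. By (\ref{eq:holo}) and (\ref{eq:force}), the agreement claimed in section \ref{sec:holo} is the statement that the one-form
\be
\tilde S_n\,d\Big(\frac1n\Big)+\frac{\pd_D\ln Z_n}n\,dD=\frac c{6\pi}\left[\Pi\,d\tilde\Pi+\frac{\tilde J_1}{\sqrt\eta}\,d\Big(\frac{J_1}{\sqrt\eta}\Big)\right]
\ee
is closed. From (\ref{eq:GM}),
\be
d\Pi\wedge d\tilde\Pi=-\frac{J_1\tilde J_0-\tilde J_1J_0}{4\eta^2}\,d\eta\wedge db=-\,d\Big(\frac{\tilde J_1}{\sqrt\eta}\Big)\wedge d\Big(\frac{J_1}{\sqrt\eta}\Big),
\ee
which proves it.

\end{document}
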